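# Three-dimensional (p,q) AdS supersymmetry and supercurrents without trace multiplets

Claude

*Autonomous unpublished manuscript*

## Abstract

In 2011, Kuzenko and Tartaglino-Mazzucchelli derived the supercurrents of field theories in the three-dimensional (1,1) and (2,0) anti-de Sitter (AdS) superspaces. These contain trace multiplets and have at least 8+8 components. We show that in AdS the trace multiplets can be removed by a local improvement that preserves all isometry charges, even when the theory is not superconformal. The resulting $\mathcal N=2$ supercurrent has 4+4 components and is given in closed form. Using superforms and Killing supertwistors, we prove the result in every conformally flat $(p,q)$ AdS superspace and for currents of every spin, under one necessary and sufficient condition. The condition is verified for $\mathcal N=2$ superspace Lagrangians and, for any $(p,q)$, for nonlinear σ-models near a supersymmetric vacuum.

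## 1 Introduction

The energy-momentum tensor and the supersymmetry currents of a supersymmetric theory belong to one multiplet, the supercurrent [1]. In Minkowski space its conservation equation involves trace multiplets, which can all be improved away only in a superconformal theory [2, 3]. In three dimensions the same question arises for each of the $(p,q)$ AdS supersymmetries [4], with $\mathcal N=p+q$.

The case $\mathcal N=2$ was studied by Kuzenko and Tartaglino-Mazzucchelli [5]. In (1,1) AdS superspace they reduced the general supercurrent to the Ferrara–Zumino (FZ) multiplet,
$$\bar\nabla^\beta J_{\alpha\beta}=\nabla_\alpha X,\qquad \bar\nabla_\alpha X=0 .\tag{1.1}$$
In (2,0) AdS superspace they obtained
$$\bar{\mathbf D}^\beta J_{\alpha\beta}=\bar{\mathbf D}_\alpha(\mathbb Y+i\mathbb Z),\tag{1.2}$$
with $\mathbb Y$ and $\mathbb Z$ real linear. They expected that every (2,0) theory has an $\mathcal R$-multiplet, for which $\mathbb Y=0$. The FZ and $\mathcal R$ multiplets each have 8+8 components.

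Later work introduced the $(p,q)$ AdS superspaces and their σ-models [6, 7], and higher-spin currents with trace multiplets for $\mathcal N\le2$ [8, 9, 10]. Hutomo and Kuzenko [9] argued for $\mathbb Y=0$ from the coupling to supergravity, and remarked that its higher-spin analogue seems not to be removable. For general $\mathcal N$, the conservation equations of superconformal theories are known [11, 12]. We are not aware of a corresponding result for non-conformal theories in AdS with $\mathcal N\ge3$.

Our goal is to show that AdS supercurrents need no trace multiplets. For $\mathcal N=2$ the result is explicit. Let $\Delta=i\mathcal D^\alpha\bar{\mathcal D}_\alpha$, and let $\mu$ and $\rho$ be the curvature parameters of [5]. Given an FZ or $\mathcal R$ multiplet, define
$$\hat J_{\alpha\beta}=\frac{1}{16|\mu|^2}\,\Delta^2J_{\alpha\beta}\qquad\text{in (1,1) AdS},\tag{1.3a}$$
$$\hat J_{\alpha\beta}=\frac1{\rho^2}(\Delta-\rho)\Big\{(\Delta-\rho)J_{\alpha\beta}-\tfrac12[\mathbf D_{(\alpha},\bar{\mathbf D}_{\beta)}]\mathbb Z\Big\}\qquad\text{in (2,0) AdS}.\tag{1.3b}$$
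Then $\bar{\mathcal D}^\beta\hat J_{\alpha\beta}=0$, and $\hat J$ has the same isometry charges as $J$. We prove the analogous statement for all $(p,q)$ and all spins, and determine exactly when it holds.

Transverse superfields have been constructed before with projectors, in Minkowski superspace [13] and in AdS for $\mathcal N\le1$ [14]. Projectors are nonlocal, and the associated Cotton tensors are identically conserved. The multiplets found here are local and carry the Noether charges.

Our method adapts the Bernstein–Gelfand–Gelfand construction [15], known in higher-spin theory as $\sigma_-$ cohomology [16]. We also use closed superforms as in [17], supertwistors as in [18], and the idea of integrability on super light rays [19].

The plan is as follows. Section 2 describes the geometry, and section 3 formulates conservation laws as superforms. Section 4 contains the main result. Sections 5 to 7 apply it to $\mathcal N=2$ theories, and section 8 to σ-models with any $(p,q)$. Three algebraic lemmas are proved in the appendix.

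## 2 Geometry of (p,q) AdS superspace

### 2.1 Structure equations

We use the conventions of [5, 6], in particular $\psi^\alpha=\varepsilon^{\alpha\beta}\psi_\beta$ and $\varepsilon^{12}=-\varepsilon_{12}=1$. The conformally flat $(p,q)$ AdS superspace is defined by [6]
$$\{\mathcal D^I_\alpha,\mathcal D^J_\beta\}=2i\delta^{IJ}\mathcal D_{\alpha\beta}-4iS^{IJ}\mathcal M_{\alpha\beta}-4i\varepsilon_{\alpha\beta}S^{K[I}\delta^{J]L}\mathcal N_{KL},$$
$$[\mathcal D_{\alpha\beta},\mathcal D^I_\gamma]=-2S^{IJ}\varepsilon_{\gamma(\alpha}\mathcal D^J_{\beta)},\qquad[\mathcal D_a,\mathcal D_b]=-4S^2\mathcal M_{ab}.\tag{2.1}$$
Here $S^{IJ}=S\eta_I\delta^{IJ}$ with $S>0$. The sign $\eta_I$ equals $+1$ for $p$ values of $I$ and $-1$ for the other $q$; its label does not count as an index in the summation convention. We assume $\mathcal N\ge1$, work with complexified objects, and set $m=-2iS$.

The supervielbein forms are represented by commuting variables $u^\alpha_I$ and anticommuting variables $v^{\alpha\beta}=v^{\beta\alpha}$. The covariant exterior derivative is the odd derivation
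$$d\Psi=u^\alpha_I\mathcal D^I_\alpha\Psi+iv^{\alpha\beta}\mathcal D_{\alpha\beta}\Psi,\qquad du^\alpha_I=m\eta_Iv^{\alpha\beta}u_{I\beta},\qquad dv^{\alpha\beta}=-u^\alpha_Iu^\beta_I,\tag{2.2}$$
where $\Psi$ is any tensor superfield. The algebra (2.1) is equivalent to
$$d^2\Psi^\alpha=\big(m\eta_Iu^\alpha_Iu^\beta_I-m^2v^{\alpha\gamma}v_\gamma{}^\beta\big)\Psi_\beta,\qquad d^2\Psi_I=m(\eta_I+\eta_J)\,u^\alpha_Iu_{J\alpha}\Psi_J .\tag{2.3}$$
Thus $d^2=0$ on expressions invariant under $\mathrm{SL}(2,\mathbb R)\times\mathrm{SO}(p)\times\mathrm{SO}(q)$.

### 2.2 Killing supertwistors

Consider commuting spinors $\lambda^\alpha_\pm$ and anticommuting scalars $\chi_I$ obeying
$$d\lambda^\alpha_\pm=\pm m\,v^{\alpha\beta}\lambda_{\pm\beta}+\sum_{\eta_I=\pm1}u^\alpha_I\chi_I,\qquad d\chi_I=2m\eta_I\,u^\alpha_I\lambda_{\eta_I\alpha}.\tag{2.4}$$
A second application of $d$ reproduces (2.3), so the system is integrable. It splits into independent equations for $Z_\pm=(\lambda_\pm,\chi_I|_{\eta_I=\pm1})$. The solution spaces $\mathbb T_+$ and $\mathbb T_-$ are the defining representations of $\mathrm{OSp}(p|2)$ and $\mathrm{OSp}(q|2)$.

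The isometry algebra is the sum of graded symmetric squares $S^2\mathbb T_+\oplus S^2\mathbb T_-$. Hence an expression linear in a Killing supervector, including its Lorentz and $R$-symmetry parameters, is the same as a quadratic polynomial in $Z_+$ plus one in $Z_-$. The superconformal algebra is
$$S^2(\mathbb T_+\oplus\mathbb T_-)=S^2\mathbb T_+\oplus S^2\mathbb T_-\oplus(\mathbb T_+\otimes\mathbb T_-).\tag{2.5}$$

Since $m\ne0$, we may use the variables $\omega=\lambda_++\lambda_-$ and $\pi=m(\lambda_+-\lambda_-)$. Then (2.4) becomes
$$d\omega^\alpha=v^{\alpha\beta}\pi_\beta+u^\alpha_I\chi_I,\qquad d\chi_I=u^\alpha_I(\pi_\alpha+m\eta_I\omega_\alpha),\qquad d\pi^\alpha=m^2v^{\alpha\beta}\omega_\beta+m\eta_Iu^\alpha_I\chi_I .\tag{2.6}$$

## 3 Conserved currents

### 3.1 Local superforms

Let $\mathcal O$ be a linear space of tensor superfields closed under the covariant derivatives. It represents the well defined operators of a theory, with the equations of motion imposed. For instance, it may consist of the gauge invariant local operators.

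A *local $k$-form of rank $n$* is an invariant polynomial of degree $k$ in $(u,v)$ and degree $n$ in $(\omega,\chi,\pi)$, with coefficients in $\mathcal O$.

A closed local two-form $F$ of rank $n$ describes a family of conserved currents labelled by $S^n(\mathbb T_+\oplus\mathbb T_-)$. The currents are dual to its $vv$ part. An *improvement* is a shift $F\to F+dA$ with $A$ local. It changes each charge only by the boundary integral of a local operator.

A *Noether form* is a closed local two-form of rank two,
$$F=F_+(Z_+)+F_-(Z_-),\tag{3.1}$$
whose currents generate the isometries. We regard it as a polynomial in $(\omega,\chi,\pi)$. In this way the zero current is assigned to the last summand of (2.5). Noether forms are constructed in sections 5 to 8.

### 3.2 Restriction to super light rays

For a local form $B$, let $B_{\rm ray}$ be the result of the substitution
$$\omega=\chi=0,\qquad u^\alpha_I=\pi^\alpha t_I,\qquad v^{\alpha\beta}=\pi^\alpha\pi^\beta e,\tag{3.2}$$
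with $t_I$ commuting and $e$ anticommuting. The right-hand sides of (2.6), and $du$, vanish under (3.2). Therefore
$$(dB)_{\rm ray}=\big(t_I\pi^\alpha\mathcal D^I_\alpha+ie\,\pi^\alpha\pi^\beta\mathcal D_{\alpha\beta}-t_It_I\,\partial_e\big)B_{\rm ray}.\tag{3.3}$$

For a two-form $F$ and a one-form $A$ of rank $n$, write
$$F_{\rm ray}=t_It_J\mathcal T^{IJ}(\pi)+t_Ie\,\mathcal U^I(\pi),\qquad A_{\rm ray}=t_Ih^I(\pi)+e\,f(\pi).\tag{3.4}$$
The polynomials $h^I$ and $f$ have degrees $n+1$ and $n+2$, and every such pair comes from some $A$.

The operator $\mathcal T^{IJ}=\mathcal T^{JI}$ has spin $(n+2)/2$. It is the totally symmetric part of the coefficient of $uu\pi^n$ in $F$. By (3.3), an improvement acts as
$$\mathcal T^{IJ}\to\mathcal T^{IJ}+\pi^\alpha\mathcal D^{(I}_\alpha h^{J)}-\delta^{IJ}f .\tag{3.5}$$
If $dF=0$ and $\mathcal T^{IJ}=0$, the term cubic in $t$ in (3.3) gives $\mathcal U^I=0$. In that case $F_{\rm ray}=0$.

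## 4 Supercurrents without trace multiplets

Let $\partial_I=\partial/\partial\chi_I$ and $\partial_\alpha=\partial/\partial\omega^\alpha$. We introduce two anticommuting operators and their Lorentz invariant product,
$$G^\alpha=u^\alpha_I\partial_I+v^{\alpha\beta}\partial_\beta,\qquad\mathsf G=G^1G^2 .\tag{4.1}$$

**Main result.** *Let $F$ be a closed local two-form of rank $n\ge1$ in $(p,q)$ AdS superspace. There exist a local one-form $A$ and a local zero-form $\mathbf J(\omega,\chi)$ of degree $n+2$ such that*
$$F=\mathsf G\mathbf J+dA\tag{4.2}$$
*if and only if, for some $h^I$ with coefficients in $\mathcal O$,*
$$\mathcal T^{IJ}-\pi^\alpha\mathcal D^{(I}_\alpha h^{J)}\propto\delta^{IJ}.\tag{4.3}$$
*For a given $h^I$ in $A_{\rm ray}$, the polynomial $\mathbf J$ is unique. It is determined by one superfield, which obeys the superconformal conservation equation (4.9), (4.10) or (4.11), with no trace multiplet.*

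For a Noether form, (4.3) holds whenever the $uu$ part of $F$ contains no operator of spin two. For $\mathcal N=1$ the condition is empty.

### 4.1 The normal form

We split $d$ according to the degree in $\pi$. By (2.6),
$$d=\sigma+d'+d'',\qquad\sigma=\pi_\alpha G^\alpha,\tag{4.4}$$
where the three terms change that degree by $+1$, $0$ and $-1$.

Let $P$ be a homogeneous polynomial of degree $k$ in $\pi$ and degree $\nu$ in $(\omega,\chi)$. The appendix proves the following facts.

- **(a)** If $k>0$, $\nu>0$ and $\sigma P=0$, then $P=\sigma Q$.
- **(b)** If $k>0$, $\nu=0$, the form degree is one or two, and $P_{\rm ray}=0$, then $P=\sigma Q$.
- **(c)** If $k=0$, $\nu>0$ and $G^\alpha P=0$, then $P=\mathsf GQ$.

In each case $Q$ is obtained from $P$ by a covariant algebraic operation. Thus $Q$ is local if $P$ is.

Now let $B$ be a local one-form or two-form of rank $n\ge1$. Suppose that $B_{\rm ray}=0$ and that $dB$ is independent of $\pi$. We claim that
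$$B=dC+\mathsf GQ\tag{4.5}$$
for a local $C$ and a local, $\pi$-independent $Q$.

Let $B_k$ be the part of highest degree in $\pi$. The part of $dB$ of degree $k+1$ is $\sigma B_k$, so $\sigma B_k=0$. If $k>0$, then $B_k=\sigma C_{k-1}$, by (b) when $k=n$ and by (a) when $k<n$. The form $B-dC_{k-1}$ has lower degree in $\pi$ and obeys the same hypotheses.

After at most $n$ steps, a $\pi$-independent form $B_0$ remains. It obeys $\sigma B_0=0$, which means $G^\alpha B_0=0$. Then (c) gives (4.5). Since $\mathsf G$ raises the form degree by two, the term $\mathsf GQ$ is absent for a one-form.

*Existence.* If (4.3) holds, the improvement (3.5) sets $\mathcal T^{IJ}=0$, and hence $F_{\rm ray}=0$. Equation (4.5) then gives (4.2).

*Necessity.* The form $\mathsf G\mathbf J$ has degree $n\ge1$ in $(\omega,\chi)$, so its restriction (3.2) vanishes. Thus (4.2) and (3.5) imply (4.3).

*Uniqueness.* Suppose that $\mathsf G\mathbf J=dA$ and that $A$ has $h^I=0$. Equation (3.5) gives $f=0$, so $A_{\rm ray}=0$. By (4.5), $A=dC$, and therefore $\mathsf G\mathbf J=0$. The coefficients of $\mathsf G\mathbf J$ comprise all second derivatives of $\mathbf J$, so $\mathbf J=0$.

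For real $F$, one takes the real part of (4.2).

### 4.2 Conservation equations

The derivations $d'$ and $G^\alpha$ anticommute. This is immediate on $u$, $v$ and tensor superfields. On the remaining variables,
$$\{d',G^\alpha\}\omega^\beta=-u^\alpha_Iu^\beta_I+u^\beta_Iu^\alpha_I=0,\qquad\{d',G^\alpha\}\chi_I=m\eta_I\big(v^{\alpha\beta}u_{I\beta}+u^\beta_Iv^\alpha{}_\beta\big)=0 .$$
The closure of $\mathsf G\mathbf J$ is therefore equivalent to $\mathsf G\,d'\mathbf J=0$, where
$$d'\mathbf J=u^\alpha_KQ^K_\alpha\mathbf J+iv^{\alpha\beta}\mathcal D_{\alpha\beta}\mathbf J,\qquad Q^K_\alpha=\mathcal D^K_\alpha+\chi_K\partial_\alpha+m\eta_K\omega_\alpha\partial_K .$$

The terms of $\mathsf G\,d'\mathbf J$ quadratic in $u^1$ show that all first derivatives of $\partial_{(I}Q_{K)1}\mathbf J$ vanish. This polynomial has degree $n+1>0$, so it is zero. The same argument applies to $u^2$, and we obtain
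$$\big(\partial_IQ^K_\alpha+\partial_KQ^I_\alpha\big)\mathbf J=0 .\tag{4.6}$$

Let $\mathbf J_r$ be the part of degree $r$ in $\chi$. Then (4.6) reads
$$(2\delta_{IK}-\chi_I\partial_K-\chi_K\partial_I)\partial_\alpha\mathbf J_r=(\mathcal D^I_\alpha\partial_K+\mathcal D^K_\alpha\partial_I)\mathbf J_{r+1}+m(\eta_I-\eta_K)\omega_\alpha\partial_I\partial_K\mathbf J_{r+2}.\tag{4.7}$$
Its trace is
$$(\mathcal N-r)\,\partial_\alpha\mathbf J_r=\mathcal D^I_\alpha\partial_I\mathbf J_{r+1}.\tag{4.8}$$
Hence every $\mathbf J_r$ is a descendant of the top one, which has $r=\min(\mathcal N,n+2)$. We call the coefficient $J$ of the top term the supercurrent. There are three cases.

If $\mathcal N<n+2$, the top term is $\chi_1\cdots\chi_{\mathcal N}J(\omega)$. Applying $\partial^\alpha$ to (4.8) with $r=\mathcal N-1$ gives
$$\mathcal D^{I\beta}J_{\beta\alpha_1\dots\alpha_{n+1-\mathcal N}}=0 .\tag{4.9}$$

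If $\mathcal N=n+2$, then $J$ is a scalar. Apply $\partial^\alpha$ to (4.7) with $r=\mathcal N-2$, and use (4.8) together with $\partial^\alpha\omega_\alpha=-2$. The result is
$$(B^{IL}\partial_K\partial_L+B^{KL}\partial_I\partial_L)\mathbf J_{\mathcal N}=0,\qquad B^{IL}=\mathcal D^{I\alpha}\mathcal D^L_\alpha+2m\eta_I\delta^{IL}.$$
The case $I=K$ removes the off-diagonal entries of $B^{IL}J$. The case $I\ne K$ makes the diagonal entries equal. Thus
$$\big(\mathcal D^{I\alpha}\mathcal D^K_\alpha-4iS^{IK}\big)J\propto\delta^{IK}.\tag{4.10}$$

If $\mathcal N>n+2$, then $J$ is an antisymmetric Lorentz scalar. Equation (4.6) states that the coefficient of $\mathcal D^K_\alpha\mathbf J_{n+2}+\chi_K\partial_\alpha\mathbf J_{n+1}$ is totally antisymmetric. Hence
$$\mathcal D^K_\alpha J^{I_1\dots I_{n+2}}=\Lambda_\alpha^{[KI_1\dots I_{n+2}]}+\delta^{K[I_1}\Lambda_\alpha^{I_2\dots I_{n+2}]}\tag{4.11}$$
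for some operators $\Lambda$. This completes the proof of the main result.

For $n=2$ the supercurrents are $J_{\alpha\beta\gamma}$, $J_{\alpha\beta}$, $J_\alpha$, $J$ and $J^{IJKL}$ for $\mathcal N=1,2,3,4$ and $\mathcal N>4$, respectively. Their constraints are those of the conformal supercurrents [11, 12]. The component currents are proportional to $\partial_\alpha\partial_\beta\mathbf J$. In particular, $\mathbf J_0$ is a symmetric traceless energy-momentum tensor.

### 4.3 Comparison with Minkowski superspace

The result does not make the theory superconformal. By (3.1) and (4.2), the currents of $\mathbf J$ associated with $\mathbb T_+\otimes\mathbb T_-$ are pure improvement terms.

This is where the AdS geometry is essential. The isometry algebra has an invariant complement in (2.5), so the Noether form can be extended by zero. The super-Poincaré algebra has no such complement. The poles in (1.3) reflect this difference.

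## 5 N = 2 supersymmetric theories

### 5.1 Linear superfields

We now use the complex derivatives of [5], with $|\mu|=S$ in the (1,1) case and $\rho=4S$ in the (2,0) case.

A covariantly linear scalar $\mathbb J$ has the form of a vector multiplet field strength [5, 20]. It therefore defines a closed two-form whose $uu$ part is proportional to $u^\alpha_{I}u_{J\alpha}\varepsilon^{IJ}\mathbb J$, and whose other components are derivatives of $\mathbb J$. Such a form has $\mathcal T^{IJ}=0$. *The main result thus applies to every local family of linear superfields.*

We write $\mathbb J\simeq0$ if
$$\mathbb J=\mathcal D^\alpha\bar\Upsilon_\alpha+{\rm c.c.},\qquad\bar{\mathcal D}_{(\alpha}\bar\Upsilon_{\beta)}=0,\tag{5.1}$$
with $\Upsilon_\alpha$ local. The two-form is then $dA$, where $A$ is the local connection with spinor components proportional to $\Upsilon_\alpha$ and $\bar\Upsilon_\alpha$. In particular, $\Delta V\simeq0$ for local $V$.

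A Killing supervector obeys $\bar{\mathcal D}_\gamma\xi^{\alpha\beta}=4i\delta^{(\alpha}_\gamma\xi^{\beta)}$ [5]. With $\xi\cdot J=\xi^{\alpha\beta}J_{\alpha\beta}$, the Leibniz rule gives, for real $J_{\alpha\beta}$,
$$\Delta(\xi\cdot J)=(\Delta\xi)\cdot J+\xi\cdot\Delta J+\big(4\xi^\alpha\mathcal D^\beta J_{\alpha\beta}+{\rm c.c.}\big).\tag{5.2}$$
If $J_{\alpha\beta}$ is transverse, $\bar{\mathcal D}^\beta J_{\alpha\beta}=0$, then $\xi\cdot J$ is linear [12].

On neutral superfields $\Delta=-\frac i2\mathcal D^{I\alpha}\mathcal D^I_\alpha$. Applying (2.4) to $\xi^{\alpha\beta}=\lambda^\alpha_\pm\lambda^\beta_\pm$, we find
$$\Delta\xi_{\alpha\beta}=-4pS\,\xi_{\alpha\beta}\ \text{ on }S^2\mathbb T_+,\qquad\Delta\xi_{\alpha\beta}=4qS\,\xi_{\alpha\beta}\ \text{ on }S^2\mathbb T_- .\tag{5.3}$$

### 5.2 Lagrangian theories

Consider an action $\int d^3x\,d^4\theta\,E\,L$, where $L$ is any covariant local function of unconstrained superfields $\Phi$. Constrained superfields are understood to be expressed through prepotentials. Let $\mathcal E$ denote the Euler–Lagrange expressions. We use a superfield Noether argument in the spirit of [21].

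For any variation, $\delta L-\delta\Phi\,\mathcal E$ is a covariant divergence. For an isometry, $\delta_\xi L$ is also a divergence, because Killing supervectors are divergence-free. The anticommutator $\{\mathcal D_\alpha,\bar{\mathcal D}_\beta\}$ converts a vector divergence into spinor ones. Hence
$$\delta_\xi\Phi\;\mathcal E=\Sigma+\bar\Sigma,\qquad\Sigma=\bar{\mathcal D}_\alpha k^\alpha,\tag{5.4}$$
with $k^\alpha$ local and linear in the Killing parameters.

The superfield $\Sigma$ is complex linear, and on shell $\Sigma=-\bar\Sigma$. Thus $\mathbb J_\xi=i(\Sigma-\bar\Sigma)$ is real linear on shell. It is the Noether current multiplet: for chiral $\Lambda$, the variation $\delta\Phi=(\Lambda+\bar\Lambda)\delta_\xi\Phi$ changes the action by the integral of $i(\Lambda-\bar\Lambda)\mathbb J_\xi$.

It follows that *every such theory has a transverse supercurrent, local in $\Phi$, that generates the isometries*. In (2,0) AdS this proves the existence of the $\mathcal R$-multiplet expected in [5] for this class of theories, and gives $\mathbb Z=0$ as well.

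The argument does not address gauge invariance. That is guaranteed if one starts from a gauge invariant FZ or $\mathcal R$ multiplet, as we do next. The operators used below are modelled on those that express the super-Cotton tensor in terms of the torsion [22].

## 6 (1,1) AdS supersymmetry

The relation $\{\bar\nabla_\alpha,\bar\nabla_\beta\}=4\mu\mathcal M_{\alpha\beta}$ implies
$$\bar\nabla^\beta\Delta J_{\alpha\beta}=\tfrac i2(\bar\nabla^2+2\mu)\nabla^\beta J_{\alpha\beta},\qquad(\bar\nabla^2+2\mu)\bar\nabla_\alpha V=0,\tag{6.1}$$
for any symmetric $J_{\alpha\beta}$ and any scalar $V$. The FZ multiplet obeys $\nabla^\beta J_{\alpha\beta}=\bar\nabla_\alpha\bar X$. Hence $\Delta J_{\alpha\beta}$ is transverse, and so is $\Delta^2J_{\alpha\beta}$.

The isometry currents of the FZ multiplet are contained in
$$\mathbb J_\xi=\xi\cdot J-\Big(\frac i\mu\,\xi^\alpha\nabla_\alpha X+{\rm c.c.}\Big).\tag{6.2}$$
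This is the response to the supergravity fluctuation
$$H_{\alpha\beta}=\xi_{\alpha\beta}V,\qquad\text{chiral compensator}\ \propto\ \mu^{-1}(\bar\nabla^2-4\mu)\nabla^\alpha(\xi_\alpha V).$$
For $V=\Lambda+\bar\Lambda$ the fluctuation is the gauge transformation of [5] with $L_\alpha=i\mu^{-1}\xi_\alpha\Lambda$. For constant imaginary $\Lambda$, this transformation is the isometry.

By (5.3), $\xi'=\Delta\xi$ is again Killing, and $\xi''=16|\mu|^2\xi$. The Killing equations of [5] give $\xi'_\alpha=-4i\mu\bar\xi_\alpha$. Equation (5.2) therefore becomes
$$\mathbb J_{\xi'}=\Delta(\xi\cdot J)-\xi\cdot\Delta J .\tag{6.3}$$
This also confirms that (6.2) is linear.

Applied to the transverse superfield $\Delta J$, equation (5.2) gives $\xi'\cdot\Delta J=\Delta(\xi\cdot\Delta J)-\xi\cdot\Delta^2J$. Replacing $\xi$ by $\xi'$ in (6.3), we obtain
$$16|\mu|^2\,\mathbb J_\xi=\xi\cdot\Delta^2J+\Delta\big(\xi'\cdot J-\xi\cdot\Delta J\big).\tag{6.4}$$
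Thus $\mathbb J_\xi\simeq\xi\cdot\hat J$, with $\hat J$ given by (1.3a).

## 7 (2,0) AdS supersymmetry

### 7.1 The R-multiplet

Let $(J,\mathbb Z)$ obey (1.2) with $\mathbb Y=0$. The $R$-symmetry parameter $\tau$ of a Killing supervector satisfies [5]
$$\bar{\mathbf D}_\alpha\tau=\rho\,\xi_\alpha,\qquad\bar{\mathbf D}_\alpha\xi_\beta=0,\qquad\Delta\tau=2\rho\tau .\tag{7.1}$$
On $S^2\mathbb T_-$ one has $\tau=\xi_\alpha=0$.

The isometry currents are contained in
$$\mathbb J_\xi[J,\mathbb Z]=\xi\cdot J-\frac4\rho\,\tau\mathbb Z .\tag{7.2}$$
This is the response to $H_{\alpha\beta}=\xi_{\alpha\beta}V$ and a compensator prepotential proportional to $\tau V/\rho$. It is linear, since
$$\bar{\mathbf D}^2(\xi\cdot J)=-8\xi^\alpha\bar{\mathbf D}_\alpha\mathbb Z,\qquad\bar{\mathbf D}^2(\tau\mathbb Z)=-2\rho\,\xi^\alpha\bar{\mathbf D}_\alpha\mathbb Z .$$

Put $K_{\alpha\beta}=[\mathbf D_{(\alpha},\bar{\mathbf D}_{\beta)}]$. On neutral superfields $\bar{\mathbf D}^\beta\Delta=\frac i2\bar{\mathbf D}^2\mathbf D^\beta$. This identity and the improvement formula of [5] give
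$$\bar{\mathbf D}^\beta\Delta J_{\alpha\beta}=-i\bar{\mathbf D}_\alpha\Delta\mathbb Z,\qquad\bar{\mathbf D}^\beta K_{\alpha\beta}\mathbb Z=-2i\bar{\mathbf D}_\alpha(\Delta+\rho)\mathbb Z .\tag{7.3}$$
So $(\Delta J,-\Delta\mathbb Z)$ and $(K\mathbb Z,-2(\Delta+\rho)\mathbb Z)$ are $\mathcal R$-multiplets, and
$$C_{\alpha\beta}=(\Delta-\rho)J_{\alpha\beta}-\tfrac12K_{\alpha\beta}\mathbb Z\tag{7.4}$$
is transverse.

To find the charges of $C$, let $W=i\bar{\mathbf D}^\alpha\tau\,\mathbf D_\alpha\mathbb Z+{\rm c.c.}$ Equations (5.2) and (7.1) give
$$\Delta(\xi\cdot J)=(\Delta\xi)\cdot J+\xi\cdot\Delta J-\frac4\rho W,\qquad\Delta(\tau\mathbb Z)=2\rho\tau\mathbb Z+\tau\Delta\mathbb Z+W .\tag{7.5}$$
We eliminate $W$ and use (5.3). The result is
$$\mathbb J_\xi[\Delta J,-\Delta\mathbb Z]\simeq2\rho\,\mathbb J_\xi[J,\mathbb Z]\ \text{ on }S^2\mathbb T_+,\qquad\mathbb J_\xi[\Delta J,-\Delta\mathbb Z]\simeq0\ \text{ on }S^2\mathbb T_- .\tag{7.6}$$

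Next consider
$$\bar\Upsilon_\alpha=\xi_{\alpha\beta}\bar{\mathbf D}^\beta\mathbb Z+\frac{2i}\rho\,\tau\bar{\mathbf D}_\alpha\mathbb Z .$$
The two terms contribute $\mp2i\xi_{(\alpha}\bar{\mathbf D}_{\beta)}\mathbb Z$ to $\bar{\mathbf D}_{(\alpha}\bar\Upsilon_{\beta)}$, so the constraint in (5.1) holds. Moreover,
$$\mathbf D^\alpha\bar\Upsilon_\alpha+{\rm c.c.}=\xi\cdot K\mathbb Z-\frac4\rho W+\frac4\rho\,\tau\Delta\mathbb Z .$$
Adding $\frac4\rho\Delta(\tau\mathbb Z)$ shows that $\mathbb J_\xi[K\mathbb Z,-2(\Delta+\rho)\mathbb Z]\simeq0$.

Together with (7.6), this gives
$$\xi\cdot C\simeq\pm\rho\,\mathbb J_\xi[J,\mathbb Z]\qquad\text{on }S^2\mathbb T_\pm .\tag{7.7}$$
Applying the same operation to the multiplet $(C,0)$ removes the sign. Thus $\hat J=\rho^{-2}(\Delta-\rho)C$ is transverse and $\xi\cdot\hat J\simeq\mathbb J_\xi[J,\mathbb Z]$, as stated in (1.3b).

### 7.2 Higher-spin currents

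Let $\Phi$ be a free chiral superfield of arbitrary $R$-charge, with $\mathbf D^2\Phi=0$. For two solutions, the product $\bar\Phi\Phi'$ is annihilated by $\mathbf D^2$ and $\bar{\mathbf D}^2$.

Let $\delta_\pm$ be the isometry variation with parameter $Z_\pm Z_\pm$. It maps solutions to solutions, so
$$\mathbb J=\bar\Phi\,(\delta_+)^s\Phi+\bar\Phi\,(\delta_-)^s\Phi\tag{7.8}$$
is a family of linear superfields of rank $2s$. Its charges generate the higher-spin symmetries $(\delta_\pm)^s$.

By the main result, the same charges come from a local $J_{\alpha(2s)}$ obeying (4.9). The currents found for this model in [9] have nonzero higher-spin $\mathbb Y$ when $s>1$ and the $R$-charge is not the conformal one. We see that the model nevertheless has currents with $\mathbb Y=\mathbb Z=0$, for every $s$ and every $R$-charge.

## 8 Nonlinear σ-models with (p,q) AdS supersymmetry

Consider a two-derivative σ-model of scalars $\varphi$ and spinors $\psi$, with any potential and Yukawa couplings. The supersymmetry algebra need only close on shell. We assume a supersymmetric vacuum at $\varphi=\psi=0$, and work in a coordinate ball around it on which the $R$-symmetry acts linearly. We will construct a Noether form with $\mathcal T^{IJ}=0$.

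Let $\mathcal O$ consist of the on-shell polynomials in $\psi$ and in derivatives of the fields that vanish in the vacuum. Their coefficients are smooth functions of $\varphi$. We assign the weights $0$, $\frac12$ and $1$ to $\varphi$, $\psi$ and $\mathcal D_a$.

Split $d=d_0+d_1+d_2$, where $d_j$ raises the degree in $u$ by $j$. These operators raise the weight by at most $1$, $\frac12$ and $0$, respectively. The first is the space-time exterior derivative, with $u$ playing the role of a Killing spinor.

We use two standard results [23].

- The algebraic Poincaré lemma: on differential polynomials in two independent variables that vanish with the fields, the horizontal differential has no cohomology in degrees zero and one.
- Noether's theorem: for equations solvable for the highest time derivatives, the current of a symmetry that vanishes on shell is trivial.

Let $B$ be a local form of weight at most $w$. Suppose that it is either $d_0$-closed and of degree at most one in $v$, or a trivial conserved current. We claim that
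$$B=d_0C,\qquad C\ \text{local of weight at most }w-1 .\tag{8.1}$$
In degree zero this means $B=0$.

At leading weight, $d_0$ is the flat horizontal differential. It acts on the algebra freely generated by the spatial derivatives of $\varphi$, $\partial_0\varphi$ and $\psi$. The Poincaré lemma shows that closed zero-forms vanish. It also reduces a closed one-form to $b\,dx^0$, and closure then forces $b=0$. The leading differential is therefore exact in degrees zero and one.

This exactness allows the potential of a trivial current to be lowered to weight $w-1$. In all cases, then, the leading part of $B$ is the leading differential of a form of weight $w-1$. That form can be chosen covariant by complete reducibility under the structure group. Subtracting its $d_0$ and repeating proves (8.1).

The component Noether currents, with their vacuum values subtracted, give a $vv$ form $F^{(0)}$ of weight at most two, with $d_0F^{(0)}=0$. We seek $F=F^{(0)}+F^{(1)}+F^{(2)}$, graded by the degree in $u$. The remaining closure conditions are
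$$d_1F^{(0)}+d_0F^{(1)}=0,\qquad d_2F^{(0)}+d_1F^{(1)}+d_0F^{(2)}=0,\qquad d_2F^{(1)}+d_1F^{(2)}=0 .\tag{8.2}$$

The form $d_1F^{(0)}$ is the supersymmetry variation of a current minus the current of the corresponding commutator. It is trivial because the algebra closes on shell. By (8.1), the first equation has a solution $F^{(1)}$ of weight at most $\frac32$.

Then $d_2F^{(0)}+d_1F^{(1)}$ is a $d_0$-closed one-form of weight at most two. The second equation therefore has a solution $F^{(2)}$ of weight at most one. The left-hand side of the third equation is a $d_0$-closed zero-form, so it vanishes.

The construction is carried out separately for $Z_+$ and $Z_-$, and so gives a form (3.1). An operator of weight at most one has spin at most one. Hence $\mathcal T^{IJ}=0$.

We conclude that *every such σ-model has a local supercurrent with no trace multiplet that generates the $(p,q)$ AdS isometries*. This includes the $\mathcal N=3$ and $\mathcal N=4$ hyperkähler models of [6, 7] near any supersymmetric vacuum.

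## 9 Conclusion

We have shown that the trace multiplets of AdS supercurrents can be removed by local improvements. For $\mathcal N=2$, the 8+8 multiplets of [5] reduce to one 4+4 multiplet, with the same conservation equation in (1,1) and (2,0) AdS. It couples linearly to $H^{\alpha\beta}$ without a compensator. The price is two additional derivatives and a singular flat limit. For general $(p,q)$ and any spin, the only obstruction for a given closed superform is (4.3).

Some questions remain open. For $\mathcal N\ge3$, we have constructed a Noether form obeying (4.3) only for σ-models, and only in a target-space patch. Gauge theories and higher-derivative theories with $\mathcal N\geq3$ must be checked separately. The AdS superspaces of [6] that are not conformally flat are also not covered.

## A Algebraic properties of σ

We give the polynomials in $(u,v,\omega,\chi,\pi)$ the positive definite Fock inner product, in which multiplication by a variable is adjoint to differentiation. The adjoint of $v^{\alpha\beta}$ is the odd derivation $\iota_{\alpha\beta}$ with $\iota_{\alpha\beta}v^{\gamma\delta}=\delta^\gamma_\alpha\delta^\delta_\beta+\delta^\delta_\alpha\delta^\gamma_\beta$. Then
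$$G^\dagger_\alpha=\chi_I\frac{\partial}{\partial u^\alpha_I}+\omega^\beta\iota_{\alpha\beta}.$$

Evaluating the anticommutator on each variable gives
$$\{G^\alpha,G^\dagger_\beta\}=L^\alpha{}_\beta+\nu\,\delta^\alpha_\beta,\qquad L^\alpha{}_\beta=\sum_yy^\alpha(y^\beta)^\dagger .\tag{A.1}$$
Here $y^\alpha$ runs over the doublets $u^\alpha_I$, $\omega^\alpha$, $v^{\alpha1}$ and $v^{\alpha2}$. The operators $L^\alpha{}_\beta$ generate $\mathfrak{gl}(2)$.

*Proof of (a).* Equation (A.1) implies
$$\Box:=\{\sigma,\sigma^\dagger\}=k\nu+\sum_y(\pi_\alpha y^\alpha)(\pi_\beta y^\beta)^\dagger+G^\dagger_\alpha G^\alpha .\tag{A.2}$$
The last two terms are non-negative. For $k\nu>0$, the operator $\Box$ is therefore invertible on each finite-dimensional space of fixed degrees. It is covariant and commutes with $\sigma$. If $\sigma P=0$, then $P=\sigma\,\sigma^\dagger\Box^{-1}P$.

*Proof of (b).* Among the polynomials in $(u,v,\pi)$, the image of $\sigma$ is the ideal generated by $u^\alpha_I\pi_\alpha$ and $v^{\alpha\beta}\pi_\beta$. Decompose each coefficient of $P$ into its totally symmetric part and terms containing an $\varepsilon$ tensor.

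The symmetric part is absent for $vv$, and is measured by $P_{\rm ray}$ in all other cases. It therefore vanishes.

An $\varepsilon$ joining two $\pi$'s, or the two indices of one $v$, gives zero. An $\varepsilon$ joining $\pi$ to a form gives an element of the ideal. An $\varepsilon$ joining two forms also does, because $k>0$ and
$$\pi^\gamma y^\alpha y'_\alpha=y^\gamma(\pi^\alpha y'_\alpha)-(\pi^\alpha y_\alpha)y'^\gamma .$$
Thus $P$ lies in the image of $\sigma$. On this image $\Box=\sigma\sigma^\dagger$ is invertible, so we may again take $Q=\sigma^\dagger\Box^{-1}P$.

*Proof of (c).* The common kernel of $G^1$ and $G^2$ is a $\mathfrak{gl}(2)$ module. Let $P$ be a highest weight vector in it:
$$L^1{}_2P=0,\qquad L^1{}_1P=aP,\qquad L^2{}_2P=bP,\qquad a\ge b\ge0 .$$
Using (A.1), we find
$$G^2G^\dagger_2G^\dagger_1P=(b+\nu+1)G^\dagger_1P-G^\dagger_2L^2{}_1P .$$
Applying $G^1$ gives
$$\mathsf G\mathsf G^\dagger P=\big[(b+\nu+1)(a+\nu)-(a-b)\big]P=(b+\nu)(a+\nu+1)P .\tag{A.3}$$
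The operator $\mathsf G\mathsf G^\dagger$ is covariant, so it is invertible on the whole kernel when $\nu>0$. Hence $Q=\mathsf G^\dagger(\mathsf G\mathsf G^\dagger)^{-1}P$ has the required property.

## References

[1] S. Ferrara and B. Zumino, Nucl. Phys. B **87**, 207 (1975).

[2] Z. Komargodski and N. Seiberg, arXiv:1002.2228.

[3] T. T. Dumitrescu and N. Seiberg, arXiv:1106.0031.

[4] A. Achúcarro and P. K. Townsend, Phys. Lett. B **180**, 89 (1986).

[5] S. M. Kuzenko and G. Tartaglino-Mazzucchelli, "Three-dimensional N=2 (AdS) supergravity and associated supercurrents," arXiv:1109.0496.

[6] S. M. Kuzenko, U. Lindström and G. Tartaglino-Mazzucchelli, "Three-dimensional (p,q) AdS superspaces and matter couplings," arXiv:1205.4622.

[7] D. Butter, S. M. Kuzenko and G. Tartaglino-Mazzucchelli, arXiv:1210.5906.

[8] J. Hutomo, S. M. Kuzenko and D. Ogburn, arXiv:1807.09098.

[9] J. Hutomo and S. M. Kuzenko, "Higher spin supermultiplets in three dimensions: (2,0) AdS supersymmetry," arXiv:1809.00802.

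[10] J. Hutomo and S. M. Kuzenko, arXiv:1905.05050.

[11] D. Butter, S. M. Kuzenko, J. Novak and G. Tartaglino-Mazzucchelli, arXiv:1305.3132.

[12] Y. Korovin, S. M. Kuzenko and S. Theisen, "The conformal supercurrents in diverse dimensions and conserved superconformal currents," arXiv:1604.00488.

[13] E. I. Buchbinder, D. Hutchings, J. Hutomo and S. M. Kuzenko, arXiv:1905.12476.

[14] D. Hutchings, S. M. Kuzenko and M. Ponds, arXiv:2107.12201.

[15] A. Čap, J. Slovák and V. Souček, Ann. Math. **154**, 97 (2001); D. M. J. Calderbank and T. Diemer, J. Reine Angew. Math. **537**, 67 (2001).

[16] O. V. Shaynkman and M. A. Vasiliev, hep-th/0003123.

[17] S. J. Gates Jr., M. T. Grisaru, M. E. Knutt-Wehlau and W. Siegel, hep-th/9711151.

[18] P. S. Howe and U. Lindström, arXiv:2012.03282; S. M. Kuzenko and K. Turner, arXiv:2303.03082.

[19] E. Witten, Phys. Lett. B **77**, 394 (1978).

[20] S. M. Kuzenko, U. Lindström, M. Roček, I. Sachs and G. Tartaglino-Mazzucchelli, arXiv:1312.4267.

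[21] M. Magro, I. Sachs and S. Wolf, hep-th/0110131.

[22] B. M. Zupnik and D. G. Pak, Theor. Math. Phys. **77**, 1070 (1988); S. M. Kuzenko, arXiv:1209.3894.

[23] G. Barnich, F. Brandt and M. Henneaux, Phys. Rept. **338**, 439 (2000), hep-th/0002245.
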